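\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\Dco}{\mathcal{D}_{\mathrm{co}}}
\newcommand{\Tco}{T_{\mathrm{co}}}
\newcommand{\sys}[1]{\langle #1\rangle}

\title{The compatibility JSJ tree via half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guirardel and Levitt proved that a finitely presented group $G$ has a compatibility JSJ deformation space over any class of subgroups, and that this space, when irreducible, contains a canonical tree. We give a short combinatorial proof of both statements. The edges of all trees are encoded as subsets of a single $G$-set, so that compatibility becomes nesting, and the limit of trees in the original proof is replaced by an intersection of sets. Neither $\mathbb R$-trees nor length functions are used.
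\end{abstract}

\section{Introduction}

The JSJ decomposition of a finitely generated group $G$ is in general a whole deformation space of trees, with no preferred element. In \cite{GL10}, Guirardel and Levitt introduced a variant, based on compatibility of splittings, which does single out a tree. The purpose of this note is to simplify the proof of their existence theorem.

\subsection*{Compatibility}

Fix a class $\cala$ of subgroups of $G$, closed under conjugation and passage to subgroups. We consider minimal actions of $G$ on simplicial trees with edge stabilizers in $\cala$. Two trees are \emph{compatible} if both are obtained from a third by collapsing edges. A tree $T$ \emph{dominates} $T'$ if the subgroups fixing a point in $T$ also fix a point in $T'$. Trees which dominate each other form a \emph{deformation space}.

\begin{dfn}[\cite{GL10}]
A tree compatible with all trees is called \emph{universally compatible}. If one universally compatible tree dominates all the others, its deformation space is the \emph{compatibility JSJ deformation space} $\Dco$.
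\end{dfn}

We prove the following two theorems of \cite{GL10}.

\begin{thm}\label{main}
If $G$ is finitely presented, then $\Dco$ exists, whatever the class $\cala$.
\end{thm}

\begin{thm}\label{canon}
Let $G$ be finitely generated. If $\Dco$ exists and is irreducible, it contains a universally compatible tree $\Tco$ which is invariant under every automorphism of $G$ preserving $\cala$.
\end{thm}

The tree $\Tco$ that we obtain is the one defined in \cite{GL10}. Our argument also covers relative splittings, and it shows that $\Dco$ exists for a finitely generated group as soon as the usual JSJ deformation space does (Theorem \ref{relative}). The second half of \cite{GL10}, on acylindricity, is a separate subject which we leave aside.

The only earlier proof of Theorem \ref{main} that we know is that of \cite{GL10}, taken up in \cite[Section 10 and Appendix A]{GL17}. It first shows that two irreducible $\mathbb R$-trees are compatible exactly when their length functions add up to a length function (see also \cite{Ber}). With the Culler--Morgan theorem that length functions form a closed set, this makes compatibility a closed condition. Least common multiples of trees are then built using the core of \cite{Gui}. Finally, a sequence of universally compatible trees is modified so that its length functions increase and stay bounded, and one studies the limit tree. Theorem \ref{canon} is deduced from the structure theory of deformation spaces in \cite{GL07}.

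None of these results is needed here. Beyond elementary facts about trees, Theorems \ref{main} and \ref{canon} will rest on two classical theorems of Dunwoody: the construction of a tree from a nested family of sets, and the accessibility theorem, which is also the starting point in \cite{GL10}.

\subsection*{Half-spaces}

Let $\Omega$ be the set of elements of $G$ which are hyperbolic in some universally compatible tree. The key observation is that an element $\gamma\in\Omega$ fixes no edge in \emph{any} tree. The orbit $\gamma^nx$ of a vertex therefore ends up on a definite side of any given edge, and this side does not depend on $x$. So every edge of every tree cuts the same set $\Omega$ into two \emph{half-spaces}, and no choice is involved. Two trees are compatible if and only if their half-spaces are nested.

Accessibility provides a tree $S$ in which all of $\Omega$ is hyperbolic. The half-spaces of universally compatible trees are, up to complement, blocks of imprimitivity for the action of a vertex stabilizer of $S$ on the incident edges. Apart from finitely many orbits of exceptions, the blocks containing a given edge form a chain, and we take its intersection. Nesting passes to the intersection of a chain, and $S$ has finitely many orbits of edges. This gives the required tree.

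Several ideas are borrowed. Scott and Swarup \cite{SS}, and later Lassonde \cite{Las}, prove compatibility by applying Dunwoody's construction to almost invariant subsets of $G$. Those subsets depend on a base point and are at first only almost nested; see \cite{NSSS} for a way to make them nested. Testing the sides of edges with attracting ends of hyperbolic elements comes from the heavy quadrants of \cite{Gui}. The use of $S$ comes from \cite{GL10}, and our smallest blocks play the role of the limits of the initial edges kept there. What we add is the choice of $\Omega$ and the direct construction by blocks.

Section \ref{prelim} fixes conventions and recalls Dunwoody's theorems. Section \ref{half} translates compatibility into nesting, and Section \ref{jsj} contains the proofs of Theorems \ref{main} and \ref{canon}.

\section{Preliminaries}\label{prelim}

\subsection{Trees}

Throughout, $G$ is finitely generated and $\cala$ is as above. We also fix an arbitrary family $\calh$ of subgroups, which is empty in Theorem \ref{main}. A \emph{$G$-tree} is a simplicial tree with an action of $G$. A subgroup is \emph{elliptic} if it fixes a point, or equivalently has bounded orbits. An element which is not elliptic is \emph{hyperbolic}.

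The word \emph{tree} is reserved for minimal $G$-trees whose edge stabilizers lie in $\cala$ and in which the groups of $\calh$ are elliptic. A tree has finitely many orbits of edges. Unless it is \emph{trivial} (a point), it is the union of the axes of its hyperbolic elements \cite{Ser,CM}. A non-trivial tree is \emph{reducible} if $G$ preserves a set of one or two ends, and \emph{irreducible} otherwise.

We do not distinguish a tree from its subdivisions, and in an irreducible tree we erase all vertices of valence $2$. This may create inversions, which we allow; the stabilizer of an edge means that of an oriented edge. For an oriented edge $e$, the \emph{half-tree} $D_e$ is the set of vertices closer to the terminal vertex of $e$ than to its origin. An element which maps a half-tree strictly into itself is hyperbolic.

\subsection{Collapses and deformation spaces}

Collapsing a $G$-invariant set of edges of $T$ gives a \emph{collapse} of $T$, of which $T$ is a \emph{refinement}. A \emph{one-edge collapse} retains a single orbit of edges.

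\begin{lem}\label{collapse}
Let $T$ be a $G$-tree with finitely many orbits of edges.
\begin{enumerate}
\item A subgroup elliptic in all one-edge collapses of $T$ is elliptic in $T$.
\item If some endpoint of an edge $e$ lies on no other edge of the orbit of $e$, then collapsing this orbit does not change the elliptic subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
The distance between two vertices is the sum of the distances between their images in the one-edge collapses. This gives Assertion 1. In Assertion 2 the collapsed subtrees have diameter at most $2$, so their stabilizers are elliptic.
\end{proof}

\begin{lem}\label{reducible}
If two non-trivial trees are compatible and one of them is reducible, then both are reducible and they lie in the same deformation space.
\end{lem}

\begin{proof}
Let $\hat T$ be a common refinement. Rays lift to $\hat T$, so $G$ preserves a set $E$ of one or two ends of $\hat T$. Let $T$ be either of the two trees, and let $Y\subset\hat T$ be the preimage of a vertex of $T$. Then $Y$ contains no ray to an end in $E$, for otherwise that vertex would have a finite orbit. Hence $E$ maps to a set of ends of $T$, and $T$ is reducible. Moreover, the stabilizer of $Y$ preserves the projection of $E$ to $Y$, a finite set, so it is elliptic in $\hat T$. Thus $T$ and $\hat T$ have the same elliptic subgroups.
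\end{proof}

If no non-trivial tree is universally compatible, $\Dco$ is the trivial deformation space. If some non-trivial tree $T_0$ is universally compatible and some tree is reducible, then Lemma \ref{reducible} shows that $T_0$ is reducible, and then that $T_0$ dominates all trees. In both cases $\Dco$ exists and is not irreducible, so there is nothing to prove. \emph{From now on we assume that some non-trivial tree is universally compatible, and that all non-trivial trees are irreducible.}

\subsection{Two theorems of Dunwoody}

Write $A^*$ for the complement of a subset $A$ of a given set. Two subsets $A,B$ are \emph{nested} if one of $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ is empty. A family is nested if its members are pairwise nested.

\begin{thm}[{\cite[Theorem 2.1]{Dun79}}]\label{dual}
Let $\calf$ be a nested family of non-empty proper subsets, closed under complement. Suppose that, for all $A,B\in\calf$, only finitely many $C\in\calf$ satisfy $A\subset C\subset B$. Then $\calf$ is the set of oriented edges of a simplicial tree, in such a way that $A^*$ is the reverse of $A$, and $A\subset B$ if and only if $D_A\subset D_B$.
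\end{thm}

The edges issuing from the terminal vertex of $A$ are $A^*$ and the maximal elements of $\calf$ strictly contained in $A$. So the tree is determined by inclusion and complementation, and any group preserving these acts on it.

\begin{thm}[\cite{Dun85}; in this form {\cite[Proposition 2.17]{GL17}}]\label{access}
Let $G$ be finitely presented and $\calh$ empty. Given trees $T_1,T_2,\dots$ such that $T_{k+1}$ refines $T_k$ for all $k$, there is a tree which dominates every $T_k$.
\end{thm}

\section{Half-spaces and compatibility}\label{half}

\subsection{From trees to half-spaces}

Let $\Omega\ne\emptyset$ be the set of elements which are hyperbolic in at least one universally compatible tree. The group $G$ acts on $\Omega$ by conjugation. For $A\subset\Omega$ we write $gA$ for the image of $A$ under this action, and $K\cdot A=\bigcup_{g\in K}gA$ if $K$ is a subgroup.

Let $\gamma\in\Omega$, and let $e$ be an edge of any tree $T$. Since $\gamma$ is hyperbolic in some refinement of $T$, the edges $\gamma^{-n}e$ are pairwise distinct. So, given vertices $x$ and $y$, the edge $e$ separates $\gamma^nx$ from $\gamma^ny$ for only finitely many $n$. Taking $y=\gamma x$, we see that $\gamma^nx$ stays on one side of $e$ for large $n$. Taking $y$ arbitrary, we see that this side is independent of $x$.

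\begin{dfn}
The \emph{half-space} of an oriented edge $e$ of $T$ is
\[ [e]=\{\gamma\in\Omega\mid \gamma^nx\in D_e\text{ for all large }n\}. \]
The set of half-spaces of $T$ is denoted by $H(T)$. A \emph{half-space} is an element of $H(T)$ for some tree $T$.
\end{dfn}

Clearly $[\bar e]=[e]^*$ and $[ge]=g[e]$. An edge which survives in a collapse keeps its half-space. Subdividing does not change $H(T)$, because $\gamma$ cannot fix a vertex of valence~$2$. Half-trees are nested, so $H(T)$ is nested.

\begin{lem}\label{faithful}
Let $e,f$ be oriented edges of a tree $T$.
\begin{enumerate}
\item There is $g\in G$ with $[e]\cup g[e]=\Omega$. In particular, half-spaces are non-empty proper subsets of $\Omega$.
\item One has $[e]\subset[f]$ if and only if $D_e\subset D_f$.
\end{enumerate}
\end{lem}

Assertion 1 is the tree case of the flipping lemma of \cite{CS}.

\begin{proof}
Let $a$ be a hyperbolic element translating along $e$ in the direction of $e$, with repelling end $\xi$. The orbit of $\xi$ has at least three points, so $\xi$ is not an end of the axis of some conjugate $b$ of $a$. The half-trees $a^{-n}D_{\bar e}$ decrease to $\xi$. For large $n$ they miss the axis of $b$, and so are disjoint from their images under $b$. Thus $g=a^nba^{-n}$ moves $D_{\bar e}$ off itself, and $[e]^*\cap g[e]^*=\emptyset$.

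All vertices have valence at least $3$. So if $D_e\not\subset D_f$, then $D_e\setminus D_f$ contains a half-tree, and $[e]\setminus[f]$ is non-empty by Assertion 1. The converse is clear.
\end{proof}

We may therefore identify the oriented edges of $T$ with their half-spaces. In particular, \emph{$H(T)$ determines $T$, and the stabilizer of any half-space belongs to $\cala$.}

\subsection{From half-spaces to trees}

A \emph{system} is a family of half-spaces which is closed under complement and is a finite union of $G$-orbits. We denote by $\sys A$ the system consisting of the translates of $A$ and $A^*$.

\begin{prop}\label{system}
Every nested system $\calf$ equals $H(T_\calf)$ for a unique tree $T_\calf$. The trees associated to the subsystems of $\calf$ are the collapses of $T_\calf$.
\end{prop}

\begin{proof}
We check the finiteness hypothesis of Theorem \ref{dual}. If it fails, there are $A,B\in\calf$ and a single tree $R$ such that infinitely many $C\in H(R)$ satisfy $A\subset C\subset B$. These sets $C$ are nested, any two meet, and no two cover $\Omega$, so they are totally ordered by inclusion. After replacing $A,B,C$ by $B^*,A^*,C^*$ if necessary, a sequence of the corresponding half-trees decreases to an end $\xi$ of $R$. Then $\gamma^nx\to\xi$ for all $\gamma\in A$. Since $\Omega=A\cup gA$ for some $g$, every $\gamma\in\Omega$ satisfies $\gamma^nx\to\xi$ or $\gamma^nx\to g\xi$. These limits form an invariant set of one or two ends, whereas $R$ is irreducible.

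Let $T$ be the $G$-tree given by Theorem \ref{dual}. Any $A\in\calf$ is an edge of some tree $R$. The one-edge collapses of $T$ and of $R$ retaining $A$ are isomorphic, since both have $\sys A$ as their ordered set of oriented edges. So all one-edge collapses of $T$ are minimal, have edge stabilizers in $\cala$, and make the groups of $\calh$ elliptic. The same then holds for $T$: an invariant subtree maps onto each one-edge collapse, hence contains every edge, and Lemma \ref{collapse} takes care of $\calh$. Finally, collapsing preserves half-spaces. This shows that the edge labelled $A$ has half-space $A$, and also gives the last assertion.
\end{proof}

Call a half-space \emph{universal} if it is nested with every half-space.

\begin{cor}\label{nested}
Trees $T,T'$ are compatible if and only if $H(T)\cup H(T')$ is nested. A tree is universally compatible if and only if all its half-spaces are universal.
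\end{cor}

\begin{proof}
If $T$ and $T'$ have a common refinement, their half-spaces are defined by half-trees of this refinement, so they are nested. Conversely, $T_{H(T)\cup H(T')}$ refines $T$ and $T'$.
\end{proof}

In particular, any system of universal half-spaces defines a universally compatible tree.

\section{The compatibility JSJ tree}\label{jsj}

\subsection{Existence of $\Dco$}

Finite presentability will only serve to verify the hypothesis of the next statement.

\begin{prop}\label{criterion}
If there is a tree $S$ in which all elements of $\Omega$ are hyperbolic, then $\Dco$ exists.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming the proposition]
Enumerate $\Omega=\{\gamma_1,\gamma_2,\dots\}$, and choose a universally compatible tree $R_i$ in which $\gamma_i$ is hyperbolic. The nested systems $H(R_1)\cup\dots\cup H(R_k)$ define a sequence of successive refinements. Theorem \ref{access} gives a tree $S$ dominating all of them, and every $\gamma_i$ is hyperbolic in $S$.
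\end{proof}

Now fix $S$ as in the proposition. A \emph{branch} at a vertex $v$ of $S$ is the half-space of an edge with origin $v$. Since the elements of $\Omega$ are hyperbolic in $S$, the branches at $v$ partition $\Omega$. They fall into finitely many orbits under the stabilizer $G_v$. A \emph{block} at $v$ is a non-empty union of branches at $v$ whose $G_v$-translates are pairwise equal or disjoint.

\begin{lem}\label{blocks}
\begin{enumerate}
\item Every universal half-space is a union of branches at some vertex.
\item If a universal half-space $A$ is a union of branches at $v$, then $A$ or $A^*$ is a block at $v$.
\item If $P\ne\Omega$ is a block at $v$ whose stabilizer in $G_v$ belongs to $\cala$, then $P$ is a half-space.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $A$ be universal, and consider the refinement $T_{H(S)\cup\sys A}$ of $S$. If the edge $A$ survives in $S$, it is a branch. If it collapses to a vertex $v$, each branch at $v$ is contained in $A$ or in $A^*$.

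2. No $g\in G_v$ satisfies $gA\subsetneq A$. Indeed, such a $g$ would be hyperbolic in the universally compatible tree $T_{\sys A}$, so it would belong to $\Omega$ and could not fix $v$. Since the translates of $A$ are nested, $A$ can then fail to be a block only if $gA^*\subsetneq A$ for some $g\in G_v$. Likewise, $A^*$ can fail to be a block only if $g'A\subsetneq A^*$ for some $g'\in G_v$. If both fail, then $gg'A\subsetneq A$, which we have just excluded.

3. Detach from $v$ the edges whose branches make up $P$, attach them to a new vertex, and join this vertex to $v$ by a new edge. Because $P$ is a block, this can be done equivariantly. The new edge has stabilizer in $\cala$, and the vertex stabilizers of $S$ remain elliptic. The action is still minimal, as there are edges of $S$ on both sides of the new edge. We have built a tree having $P$ as a half-space.
\end{proof}

Say that a block at $v$ is \emph{ordinary} if it is a universal half-space, is not $G_v$-invariant, and does not belong to $H(S)$. There are finitely many $G_v$-invariant unions of branches at $v$. Hence \emph{the universal blocks which are not ordinary form finitely many $G$-orbits.}

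\begin{lem}\label{ordinary}
Let $A$ be an ordinary block at $v$.
\begin{enumerate}
\item If $B$ is an ordinary block at $v$ which meets $A$, then $A\subset B$ or $B\subset A$.
\item If $K\in\sys A$ and $K\subsetneq A$, then $K$ is contained in a branch at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Otherwise $A^*\subset B$ by nesting. Choose $g\in G_v$ with $gA\subset A^*$. Both $B$ and $gB$ contain $g(A\cap B)$, so $gB=B$. Then $A\subset g^{-1}B=B$, a contradiction.

2. Write $K=gA$ or $K=gA^*$. If $gv=v$, then $gA$ is equal to $A$ or disjoint from it, which rules out $K\subsetneq A$. So $gv\neq v$. Let $X$ be the branch at $v$ pointing towards $gv$. The set $X^*$ lies in one branch at $gv$, and $K$ is a union of branches at $gv$, so $K\subset X$ or $X^*\subset K$. The second case would give $A^*\subset X$, hence $A^*=X\in H(S)$, and $A$ would not be ordinary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
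Let $X$ be a branch at a vertex $v$. The ordinary blocks at $v$ containing $X$ form a chain, by Lemma \ref{ordinary}. If this chain is non-empty, let $P_X$ be its intersection. We claim that \emph{$P_X$ is a universal half-space.}

It is a union of branches at $v$, and it contains $X$. If $g\in G_v$ and $gP_X$ meets $P_X$, then $g$ preserves every block of the chain, and so preserves $P_X$. Thus $P_X$ is a block, and its stabilizer in $G_v$ is contained in the stabilizer of a half-space, so belongs to $\cala$. By Lemma \ref{blocks}(3), $P_X$ is a half-space. Now let $K$ be any half-space. If some member of the chain is contained in $K$ or in $K^*$, so is $P_X$. If not, each member contains exactly one of $K$ and $K^*$. As they form a chain, all contain the same one, and so does $P_X$. The claim is proved.

Let $\calp$ consist of the sets $P_X$, the universal blocks which are not ordinary, and the complements of all these. Since $gP_X=P_{gX}$ and $S$ has finitely many orbits of edges, $\calp$ is a system. The tree $T_\calp$ is universally compatible by Corollary \ref{nested}.

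We show that $T_\calp$ dominates all universally compatible trees. By Lemma \ref{collapse}(1), it is enough that it dominate $T_{\sys A}$ for each universal half-space $A\notin\calp$. By Lemma \ref{blocks}, we may take $A$ to be a block at some vertex $v$, necessarily ordinary.

Let $u$ be the terminal vertex of the edge $A$ in $U=T_{\calp\cup\sys A}$. An edge $K\ne A^*$ issuing from $u$ is maximal among the elements of $\calp\cup\sys A$ strictly contained in $A$. Suppose that $K\in\sys A$. By Lemma \ref{ordinary}(2), it lies in a branch $X$ at $v$. This branch meets $A$, so is contained in $A$, and
\[ K\subset X\subset P_X\subsetneq A. \]
Maximality gives $K=P_X\in\calp$, contradicting $A\notin\calp$. So $u$ lies on only one edge of the orbit of $A$. By Lemma \ref{collapse}(2), $T_\calp$ has the same elliptic subgroups as $U$, and $U$ refines $T_{\sys A}$.
\end{proof}

\subsection{The tree $\Tco$}

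Suppose that $\Dco$ exists and is irreducible. Any of its trees may serve as $S$ in the previous subsection, and we fix one. A tree is \emph{reduced} if none of its proper collapses lies in the same deformation space. By collapsing a universally compatible tree of $\Dco$, we can make it reduced. Let $\calr\neq\emptyset$ be the set of all half-spaces of reduced universally compatible trees in $\Dco$.

\begin{prop}\label{finite}
The set $\calr$ is a finite union of $G$-orbits.
\end{prop}

\begin{proof}[Proof of Theorem \ref{canon}, assuming the proposition]
The tree $\Tco=T_\calr$ is universally compatible and refines a tree of $\Dco$, so it belongs to $\Dco$. An automorphism of $G$ preserving $\cala$ (and the conjugacy classes of groups in $\calh$) permutes the reduced universally compatible trees of $\Dco$. It therefore preserves $\Omega$ and $\calr$, and it respects inclusion and complementation. So the action of $G$ on $\Tco$ extends to the group of all such automorphisms.
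\end{proof}

By Proposition \ref{system}, $\Tco$ is the least common refinement of the reduced universally compatible trees in $\Dco$. This is how it is defined in \cite{GL10}.

\begin{proof}[Proof of Proposition \ref{finite}]
Suppose not. Then $\calr$ contains infinitely many orbits of ordinary blocks at one vertex $v$ of $S$. Two of these blocks $A,B$, in different orbits, satisfy $G_v\cdot A=G_v\cdot B$. After translating we may assume that they meet, and then that $B\subsetneq A$ by Lemma \ref{ordinary}(1). Let $C$ be the stabilizer of $A$ in $G_v$. If $g\in G_v$ and $gB$ meets $A$, then $gA=A$. Hence $A=C\cdot B$.

Let $T\in\Dco$ be a reduced universally compatible tree with $A\in H(T)$, and let $w$ be the terminal vertex of the edge $A$. It is fixed by $C$. The branches of $T$ at $w$ other than $A^*$ partition $A$; call them \emph{inner}. We claim that \emph{$G_w$ preserves $A$ and permutes the inner branches transitively.}

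First suppose that $B$ is contained in an inner branch $K$. Then $C\cdot K=A$, which gives transitivity. If $G_w$ did not preserve $A$, some inner branch, and hence $K$, would be a translate of $A^*$. By Lemma \ref{ordinary}(2), $B$ would then be a single branch of $S$, which is impossible as $B$ is ordinary.

Otherwise $B$, being nested with the inner branches, is a union of at least two of them. We apply Lemma \ref{blocks} with $T$ in place of $S$. The $C$-translates of $B^*$ all contain $A^*$ and are not all equal, so it is $B$ which is a block at $w$. A $G_w$-translate of $B$ contains at least two branches, so it meets $A=C\cdot B$ and is a $C$-translate of $B$. Thus $G_w\cdot B=A$. In particular $G_w$ preserves $A$, and $G_w\in\cala$. Now take an inner branch $K\subset B$. By Lemma \ref{blocks}(3), $G_w\cdot K$ is a half-space, so it is nested with $B$. Both sets lie in $A$, they meet, and $G_w\cdot K\not\subset B$ because $B$ is not $G_w$-invariant. Therefore $B\subset G_w\cdot K$, so $G_w\cdot K=A$. This proves the claim.

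Since $G_w$ preserves $A$, no inner branch is a translate of $A^*$. Since $T$ is reduced, Lemma \ref{collapse}(2) shows that some inner branch is a translate of $A$, and by the claim they all are. So every vertex of $T$ is a translate of $w$, and is the terminal vertex of exactly one translate of $A$. Following these edges backwards leads to an end fixed by $G$. This contradicts the irreducibility of $T$.
\end{proof}

\subsection{Relative splittings}

Except in Theorem \ref{access} and the deduction of Theorem \ref{main}, the family $\calh$ has been arbitrary. Recall from \cite{GL17} that a tree is \emph{universally elliptic} if its edge stabilizers are elliptic in all trees, and that a \emph{JSJ tree} is a universally elliptic tree dominating all the others.

\begin{thm}\label{relative}
Let $G$ be finitely generated and let $\calh$ be any family of subgroups. If $G$ has a JSJ tree over $\cala$ relative to $\calh$, then $\Dco$ exists over $\cala$ relative to $\calh$.
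\end{thm}

\begin{proof}
An edge stabilizer of a universally compatible tree fixes an edge in some refinement of any given tree. So universally compatible trees are universally elliptic. A JSJ tree dominates them all, and we take it as $S$ in Proposition \ref{criterion}.
\end{proof}

A JSJ tree exists when $G$ is finitely presented and $\calh$ consists of finitely many finitely generated subgroups \cite[Theorem 2.20]{GL17}. We thus recover the relative form of Theorem \ref{main} given in \cite{GL10}.

\end{document}
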